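\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
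\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\DCoh}{\mathcal{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Towers of stable objects and infinite distance limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance conjecture of Ooguri and Vafa predicts that an infinite tower of states becomes massless at infinite distance in a moduli space. For Bridgeland stability conditions, this asks for stable objects in a category where there may be no geometric means of constructing them.

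We prove an existence theorem that holds for every stability condition on every smooth and proper category. If the phases of stable objects accumulate at a rational phase, then that phase contains infinitely many stable objects of one class, and indecomposable semistable objects of unbounded mass. We also settle the density of phases problem for all complex projective manifolds with a non-zero off-diagonal Hodge number, and in particular for Calabi--Yau manifolds. As an application, we obtain the predicted towers at all cusps for Calabi--Yau categories with a charge lattice of rank two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition on a triangulated category $\cD$, in the sense of Bridgeland \cite{Br07}, singles out a collection of stable objects and gives each of them a mass and a phase. Stability conditions are now known to exist on $\DCoh(X)$ for every smooth complex projective variety $X$ \cite{Li26}. Much less is known about which stable objects they have. The axioms provide enough of them to filter every object, but give no procedure for finding one of a prescribed class or phase. The available non-emptiness theorems use the geometry of particular categories, such as those of K3 surfaces \cite{BM14} and Fano threefolds \cite{LLPZ}.

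There are two reasons to expect a general existence theorem. The first is the analogy with flat surfaces, under which stable objects correspond to saddle connections and closed geodesics. Masur proved that the directions of cylinders of closed geodesics are dense \cite{Mas86}. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} took up the corresponding problem of \emph{density of phases} for stability conditions. They solved it for quivers, and constructed stability conditions on other categories whose phases are dense in an arc.

The second reason comes from physics, where stable objects model BPS states. The distance conjecture \cite{OV07} predicts that at infinite distance in moduli space an infinite tower of states becomes massless, at a rate exponential in the distance. For Calabi--Yau manifolds, Hodge theory identifies candidate charges for the tower \cite{GPV18}. It does not show that any object has these charges. Both expectations lead to the following problem.

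\begin{prob}\label{Prob:main}
Let $\sigma$ be a stability condition on a smooth and proper category. Are the phases of its stable objects dense? Which phases contain infinitely many stable objects, and do such objects become massless when $\sigma$ degenerates?
\end{prob}

We approach Problem~\ref{Prob:main} through the Verdier quotient of $\cD$ by the semistable objects of one phase. When the phase is rational, the quotient has a heart of finite length. The endomorphism rings of its simple objects then play the role of function fields. A non-constant element produces a pencil of objects in the kernel of the quotient. If there is no such element, a representability theorem forces the original heart to have finite length.

\subsection{Main results}

Let $k$ be an algebraically closed field. In the statements below, $\cD$ is a non-zero $k$-linear triangulated category which is regular and proper in the sense of Definition~\ref{D:regular}. Examples are $\DCoh(X)$ for $X$ smooth and projective, its admissible subcategories, and perfect modules over a smooth and proper dg algebra. Stability conditions $\sigma=(Z,\cP)$ satisfy the support property with respect to a fixed surjection $v\colon\K_0(\cD)\to\Lambda$ onto a lattice.

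We call $\phi\in\bR$ a \emph{rational phase} if $\Im(e^{-\ii\pi\phi}Z(\Lambda))$ is a discrete subgroup of $\bR$. If $Z$ takes values in $\bQ+\ii\bQ$, then the phase of every non-zero element of $Z(\Lambda)$ is rational. We say that $\phi$ \emph{carries a tower} if both of the following hold:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} there are $|k|$ pairwise non-isomorphic stable objects of phase $\phi$ with the same class in $\Lambda$;
\item\label{T2} there are indecomposable semistable objects of phase $\phi$ and arbitrarily large mass.
\end{enumerate}
The model is the phase of torsion sheaves on a curve, with the objects $\cO_x$ and $\cO_{nx}$. Write $\Phi(\sigma)\subset\bR$ for the set of phases of $\sigma$-stable objects.

\begin{introthm}[= Theorem~\ref{T:accumulation}]\label{IT:A}
Every rational phase which is an accumulation point of $\Phi(\sigma)$ carries a tower.
\end{introthm}

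Rationality cannot be dropped, since an elliptic curve has no semistable objects of irrational slope.

A heart is \emph{algebraic} if it has finite length and finitely many simple objects. A Calabi--Yau category of positive dimension has no algebraic heart. Neither does $\DCoh(X)$ when $X$ is a complex projective manifold with $h^{p,q}(X)\neq0$ for some $p\ne q$, or with a non-trivial torsion line bundle (Proposition~\ref{P:noheart}). For these categories, the accumulation hypothesis always holds.

\begin{introthm}[= Theorem~\ref{T:density}]\label{IT:B}
Suppose that $\cD$ has no algebraic heart, and let $\sigma$ be any stability condition on $\cD$.
\begin{enumerate}
\item The set $\Phi(\sigma)$ is dense in $\bR$.
\item Every rational phase carries a tower.
\item If $\K_0(\cD)$ is uncountable, then the phases containing uncountably many stable objects of a single class are dense in $\bR$.
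\end{enumerate}
\end{introthm}

Part (3) is the analogue of Masur's theorem. It makes no rationality assumption, and it applies to every complex projective manifold with a non-zero holomorphic form of positive degree. In particular, all three parts hold on every connected component of the stability manifold of a Calabi--Yau manifold.

When $\Lambda$ has rank two, a phase determines a ray of charges, and we obtain the towers predicted by the distance conjecture.

\begin{introthm}[= Theorem~\ref{T:ranktwo}, simplified]\label{IT:C}
Suppose that $\Lambda$ has rank two and that $\cD$ has no algebraic heart. Then each component of $\Stab(\cD)/\bC$ is a hyperbolic plane. For every primitive $\gamma\in\Lambda$ there is a tower whose classes are multiples of $\gamma$. Along a geodesic ray to the cusp defined by $\gamma$, the normalized masses of its members decay as $e^{-d/2}$, where $d$ is the distance travelled.
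\end{introthm}

For lattices of higher rank we prove a weaker statement. It concerns limits in which the surviving objects have a heart of finite length, as vector spaces over the function field do at large volume.

\begin{introthm}[= Theorem~\ref{T:degeneration}]\label{IT:D}
Let $k=\bC$ and let $\cD$ be Calabi--Yau of positive dimension. Given a path $(\sigma_t)_{t\ge0}$ in $\Stab(\cD)$, let $\cN$ be the subcategory of objects whose mass tends to zero. Suppose that $\cD/\cN$ has a non-zero heart of finite length, and that the masses of $\sigma_t$-stable objects outside $\cN$ are bounded away from zero uniformly in $t$. Then for each $\epsilon>0$ and all $t\gg0$, the category $\cN$ contains uncountably many $\sigma_t$-stable objects with the same class and phase, and with mass less than $\epsilon$.
\end{introthm}

Theorem~\ref{IT:D} does not prove the distance conjecture in higher rank. Remark~\ref{R:scope} explains what is missing.

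\subsection{Relations to other work}

The closest result to Theorem~\ref{IT:A} is a theorem of Mousavand and Paquette \cite{MP26}. They show that a finite-dimensional algebra with a rational ray outside its $\tau$-tilting fan has infinitely many stable bricks of one dimension. That result concerns a module category, where projective presentations are available. For the categories in Theorem~\ref{IT:B}, no heart is a module category of this kind.

On K3 surfaces \cite{BM14} and on the Kuznetsov components studied in \cite{LLPZ}, non-emptiness is known for individual classes, which is more precise than our conclusions. To our knowledge, for a Calabi--Yau threefold it was not known in general that a given rational phase contains even one stable object.

Quotients by massless subcategories are studied in \cite{BPPW,HLJR,RV26}. Robotis and Vilches \cite{RV26} consider paths along which $\Im Z$ is constant. They show that the massless objects of the heart form a Serre subcategory of $\cP(1)$, and construct stability conditions on the quotient. The quotient we use in Theorem~\ref{IT:A} is the extreme case where all of $\cP(1)$ is massless. They also describe boundary points in rank two in terms of the slopes of semistable objects. Theorem~\ref{IT:C} shows that, in the absence of an algebraic heart, every rational slope occurs.

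Our proofs use three classical devices: the representability theorem of Bondal and Van den Bergh \cite{BVdB}, the ghost lemma (see \cite{Rou08}), and Amitsur's argument with linearly independent resolvents \cite{Ami56}. That a discrete imaginary part gives a noetherian heart is due to Abramovich and Polishchuk \cite{AP06}. That a gap in the phases gives a heart of finite length is well known.

\subsection{Structure of the paper}
Section~\ref{S:prelim} recalls stability conditions and regular categories. In Section~\ref{S:pencils} we construct stable objects from endomorphisms in a Verdier quotient. In Section~\ref{S:rational} we treat the case where all such endomorphisms are scalars, and prove Theorem~\ref{IT:A}. Theorem~\ref{IT:B} is proved in Section~\ref{S:density}, and Theorems~\ref{IT:C} and~\ref{IT:D} in Section~\ref{S:limits}.

\subsection*{Notation and conventions}
Triangulated categories are essentially small and $k$-linear. A \emph{heart} is the heart of a bounded t-structure. An abelian category has \emph{finite length} if each of its objects does. Objects are counted up to isomorphism. We write $(-)^*$ for the $k$-linear dual. We say that $\cD$ is \emph{Calabi--Yau of dimension $n$} if $[n]$ is a Serre functor.

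\section{Preliminaries}\label{S:prelim}

\subsection{Stability conditions}

A stability condition $\sigma=(Z,\cP)$ consists of a homomorphism $Z\colon\Lambda\to\bC$ and a slicing $\cP$ of $\cD$, such that $Z(E)\in\bR_{>0}\,e^{\ii\pi\phi}$ for $0\ne E\in\cP(\phi)$; see \cite{Br07}. We always impose the support property: there is a constant $C$ such that $\lVert v(E)\rVert\le C\lvert Z(E)\rvert$ for all semistable $E$. The set $\Stab(\cD)$ is a complex manifold, and $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\bC)$ \cite{Br07,Bay19}. Given $\sigma$ and $\epsilon>0$, every $\sigma'=(Z',\cP')$ close enough to $\sigma$ satisfies $\cP'(\phi)\subset\cP(\phi-\epsilon,\phi+\epsilon)$ for all $\phi$.

The \emph{mass} $m(E)$ is the sum of $\lvert Z(A)\rvert$ over the Harder--Narasimhan factors $A$ of $E$. By the support property, the semistable objects of mass at most a given number have finitely many classes. In particular, there is an $m_0>0$ such that every non-zero object has mass at least $m_0$. Hence each abelian category $\cP(\phi)$ has finite length. Its simple objects are the \emph{stable} objects of phase $\phi$.

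Refining the Harder--Narasimhan filtration writes any $E$ as an iterated extension of at most $m(E)/m_0$ stable objects, its \emph{stable factors}. For an exact triangle $E'\to E\to E''$ we have
\begin{equation}\label{E:triangle}
m(E)\le m(E')+m(E'')
\end{equation}
by \cite[Prop.~3.3]{Ike21}.

The heart of $\sigma$ is $\cA=\cP(0,1]$. The function $\Im Z$ is non-negative on $\cA$, and vanishes exactly on the Serre subcategory $\cP(1)$. Every $E\in\cA$ has a largest subobject in $\cP(1)$. The quotient by it lies in $\cP(0,1)$, and so has no non-zero subobject in $\cP(1)$.

\subsection{Regular and proper categories}

An object $G$ is a \emph{classical generator} of $\cD$ if no proper thick subcategory contains it. It is a \emph{strong generator} if there is an $N$ such that every object is a direct summand of an $N$-fold extension of finite sums of shifts of $G$.

\begin{defn}[cf. \cite{Orl16}]\label{D:regular}
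A triangulated category $\cD$ is \emph{regular and proper} if it is idempotent complete, it has a strong generator, and $\bigoplus_i\Hom(E,F[i])$ is finite-dimensional for all $E$ and $F$.
\end{defn}

For the examples listed in the introduction, see \cite{BVdB,Orl16}. The definition is unchanged on passing to the opposite category, so the following is \cite[Thm.~1.3]{BVdB} applied to $\cD^{\mathrm{op}}$.

\begin{thm}[Bondal--Van den Bergh]\label{T:BVdB}
Let $\cD$ be regular and proper. Let $h$ be a covariant $k$-linear homological functor from $\cD$ to vector spaces, with $\sum_i\dim h(E[i])<\infty$ for all $E$. Then $h\cong\Hom(X,-)$ for some $X\in\cD$.
\end{thm}

From now on, $\cD$ is non-zero, regular and proper.

\subsection{Quotients with a heart of finite length}

\begin{setup}\label{Setup}
Let $\cN\subset\cD$ be a thick subcategory, and let $q\colon\cD\to\cD/\cN$ be the Verdier quotient. Suppose that $\cD/\cN$ is equipped with a heart $\cH$ of finite length.
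\end{setup}

Recall that $q(b)$ is invertible if and only if $\Cone(b)\in\cN$, and that every morphism of $\cD/\cN$ has the form $q(a)q(b)^{-1}$. There is an exact sequence
\begin{equation}\label{E:K0}
\K_0(\cN)\longrightarrow\K_0(\cD)\longrightarrow\K_0(\cD/\cN)\longrightarrow0.
\end{equation}

\begin{lem}\label{L:finitesimples}
In Setup~\ref{Setup}, the heart $\cH$ is algebraic. In particular, $\K_0(\cD/\cN)$ is free of finite rank.
\end{lem}

\begin{proof}
Let $G$ be a classical generator, and let $\Sigma$ be the finite set of composition factors of the objects $H^i_{\cH}(qG)$. Consider the objects $E\in\cD$ such that the composition factors of all $H^i_{\cH}(qE)$ belong to $\Sigma$. By the long exact cohomology sequence they form a thick subcategory, which contains $G$ and so equals $\cD$. Since $q$ is essentially surjective, every simple object of $\cH$ belongs to $\Sigma$.
\end{proof}

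Taking $\cN=0$ shows that every heart of finite length in $\cD$ is algebraic. The next lemma provides our main instance of Setup~\ref{Setup}.

\begin{lem}\label{L:quotient}
Let $\sigma$ be a stability condition with $\Im Z(\Lambda)$ discrete, and put
\[
\cN=\{E\in\cD: H^i_{\cA}(E)\in\cP(1)\text{ for all }i\}.
\]
Then $\cN$ is thick, and $\cD/\cN$ has a bounded t-structure for which $q$ is t-exact. Its heart $\cH$ is the essential image of $\cA$, and has finite length.
\end{lem}

\begin{proof}
The category $\cN$ is thick because $\cP(1)$ is a Serre subcategory. To see that the essential images of $\cD^{\le0}$ and $\cD^{\ge1}$ form a t-structure, we only need to check orthogonality.

Let $E\in\cD^{\le0}$ and $F\in\cD^{\ge1}$. Represent a morphism $qE\to qF$ by a roof $E\leftarrow E'\to F$, where $E'\to E$ has cone $N\in\cN$. For $i\ge1$, the object $H^i_{\cA}(E')$ is a quotient of $H^{i-1}_{\cA}(N)$. Thus $\tau_{\ge1}E'\in\cN$, and we may replace $E'$ by $\tau_{\le0}E'$. The map to $F$ is then zero. The resulting t-structure is bounded, and its heart is the essential image of $\cA$.

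By \eqref{E:K0}, $\Im Z$ descends to $\K_0(\cD/\cN)$. It has discrete image and is positive on the non-zero objects of $\cH$. Hence $\cH$ has finite length.
\end{proof}

\section{Stable objects from pencils}\label{S:pencils}

We work in Setup~\ref{Setup} throughout this section. If $qF$ is a simple object of $\cH$, then $\End(qF)$ is a division algebra over $k$. It need not be finite-dimensional.

\begin{ex}
Let $\cD$ be the derived category of a smooth projective curve $C$, and let $\cN$ consist of the torsion complexes. Then $\End(q\cO_C)=k(C)$. For a non-constant $u\in k(C)$, the poles of $(u-\lambda)^{-1}$ move as $\lambda$ varies. One way to see this is that these functions are linearly independent, while the functions with a bounded polar divisor form a finite-dimensional space.
\end{ex}

We show that the same reasoning works in general. Given a finite set $\cS$ of objects, put $\langle\cS\rangle_0=0$. Let $\langle\cS\rangle_\ell$ consist of the objects $Q$ that fit in an exact triangle $Q'\to Q\to Q''$, where $Q'\in\langle\cS\rangle_{\ell-1}$ and $Q''$ is a finite, possibly empty, direct sum of objects of $\cS$.

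\begin{lem}\label{L:poles}
Let $F\in\cD$, let $\cS\subset\cN$ be a finite set, and let $\ell\ge0$. The elements
\[
q(a)q(b)^{-1}\in\End(qF),\qquad a,b\colon F'\to F,\quad \Cone(b)\in\langle\cS\rangle_\ell,
\]
with $F'$ arbitrary, span a finite-dimensional subspace.
\end{lem}

\begin{proof}
Put $E_0=F$, and define $E_i\to E_{i+1}$ by the exact triangle
\[
\bigoplus_{S\in\cS}\Hom(S[-1],E_i)\otimes S[-1]\xrightarrow{\ \mathrm{ev}\ }E_i\longrightarrow E_{i+1}.
\]
Every morphism $S[-1]\to E_i$ with $S\in\cS$ becomes zero in $E_{i+1}$. The composite $j\colon F\to E_\ell$ has cone in $\cN$.

We claim that if $Q\in\langle\cS\rangle_r$, then every morphism $Q[-1]\to F$ becomes zero in $E_r$. This is clear for $r=0$. For $r>0$, take a triangle $Q'\to Q\to Q''$ as above. By induction, the composite $Q[-1]\to E_{r-1}$ vanishes on $Q'[-1]$. It therefore factors through $Q''[-1]$, and becomes zero in $E_r$.

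Now let $a$ and $b$ be as in the statement, with exact triangle $Q[-1]\to F'\xrightarrow{b}F$. By the claim, $j\circ a$ vanishes on $Q[-1]$. Hence $j\circ a=h\circ b$ for some $h\colon F\to E_\ell$, and
\[
q(a)q(b)^{-1}=q(j)^{-1}q(h).
\]
The right-hand side lies in the image of the finite-dimensional space $\Hom(F,E_\ell)$.
\end{proof}

Suppose now that $qF$ is a simple object of $\cH$, and that $u\in\End(qF)$ is not a scalar. Since $k$ is algebraically closed, $u$ is transcendental over $k$, and $\End(qF)$ contains the rational function field $k(u)$. Write $u=q(f)q(g)^{-1}$ with $f,g\colon F'\to F$, and set
\begin{equation}\label{E:pencil}
Q_\lambda=\Cone(f-\lambda g),\qquad\lambda\in k.
\end{equation}
The morphism $q(f-\lambda g)=(u-\lambda)q(g)$ is invertible. Therefore $Q_\lambda\in\cN$, and
\begin{equation}\label{E:resolvent}
(u-\lambda)^{-1}=q(g)\,q(f-\lambda g)^{-1}.
\end{equation}

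\begin{prop}\label{P:pencil}
Let $\sigma$ be any stability condition on $\cD$. Let $L\subset k$ be an infinite subset such that, for each $\lambda\in L$, all stable factors of $Q_\lambda$ lie in $\cN$. Then among these stable factors there are $\lvert L\rvert$ pairwise non-isomorphic objects with the same class and the same phase.
\end{prop}

\begin{proof}
Let $\cS_\lambda$ be the set of stable factors of $Q_\lambda$, and let $\cT=\bigcup_{\lambda\in L}\cS_\lambda$. By \eqref{E:triangle} we have $m(Q_\lambda)\le m(F)+m(F')$. So there is an $\ell$, independent of $\lambda$, with $Q_\lambda\in\langle\cS_\lambda\rangle_\ell$.

The elements $(u-\lambda)^{-1}$ of $k(u)$ are linearly independent over $k$. By \eqref{E:resolvent} and Lemma~\ref{L:poles}, a given finite subset of $\cT$ can equal $\cS_\lambda$ for only finitely many $\lambda\in L$. Thus $\cT$ has at least $\lvert L\rvert$ finite subsets. Since $L$ is infinite, it follows that $\lvert\cT\rvert\ge\lvert L\rvert$.

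The objects of $\cT$ have bounded mass, and hence finitely many classes. Their phases lie in any closed interval containing the phases of the stable factors of $F$ and $F'[1]$. A class determines the phase modulo $2$, so only finitely many pairs of a class and a phase occur in $\cT$. One of them occurs for at least $\lvert L\rvert$ objects.
\end{proof}

\section{Rational phases}\label{S:rational}

\subsection{Scalar endomorphisms}

We first consider the case in which Section~\ref{S:pencils} yields no pencil.

\begin{prop}\label{P:represent}
In Setup~\ref{Setup}, suppose that every simple object of $\cH$ has endomorphism ring $k$. Then there is an object $X\in\cD$ such that
\begin{equation}\label{E:length}
\dim\Hom(X,E)=\length H^0_{\cH}(qE)\qquad\text{for all }E\in\cD.
\end{equation}
Moreover, $\Hom(X,X[i])=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $M_1,\dots,M_r$ be the simple objects of $\cH$. The category $\operatorname{Ind}(\cH)$ is a $k$-linear Grothendieck category, in which $\cH$ is the subcategory of objects of finite length \cite[Ch.~II]{Gab62}. Let $I$ be an injective hull of $M_1\oplus\dots\oplus M_r$ in it. The socle of $I$ is $\bigoplus_iM_i$, so $\Hom(M_i,I)=\End(M_i)=k$. The functor $\omega=\Hom(-,I)^*$ is exact on $\cH$, and therefore $\dim\omega(M)=\length M$ for all $M\in\cH$.

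The functor $E\mapsto\omega(H^0_{\cH}(qE))$ is homological. Since the t-structure is bounded, it satisfies the finiteness condition of Theorem~\ref{T:BVdB}. This gives $X$ and \eqref{E:length}.

By \eqref{E:length} we have $\Hom(X,\cN)=0$, so $\Hom(X,E)\cong\Hom(qX,qE)$ for all $E$. Using \eqref{E:length} again, $qX$ has no non-zero maps to $(\cD/\cN)^{\ge1}$. Hence $H^i_{\cH}(qX)=0$ for $i>0$. Taking $E=X[i]$ in \eqref{E:length} proves the last assertion.
\end{proof}

\begin{cor}\label{C:CY}
In Setup~\ref{Setup}, suppose that $\cD$ is Calabi--Yau of dimension $n>0$ and that $\cH\neq0$. Then some simple object of $\cH$ has a non-scalar endomorphism.
\end{cor}

\begin{proof}
Otherwise, the object $X$ of Proposition~\ref{P:represent} is non-zero by \eqref{E:length}, while $\Hom(X,X)^*\cong\Hom(X,X[n])=0$.
\end{proof}

\subsection{A dichotomy}

\begin{thm}\label{T:dichotomy}
Let $\sigma$ be a stability condition with $\Im Z(\Lambda)$ discrete. If the heart $\cA=\cP(0,1]$ is not algebraic, then the phase $1$ carries a tower.
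\end{thm}

For the proof, let $\cN$ and $\cH$ be as in Lemma~\ref{L:quotient}. The two possibilities for the simple objects of $\cH$ are treated in the next two lemmas.

\begin{lem}\label{L:scalar}
If every simple object of $\cH$ has endomorphism ring $k$, then $\cA$ is algebraic.
\end{lem}

\begin{proof}
By Lemma~\ref{L:finitesimples}, it is enough to show that $\cA$ is noetherian and artinian. We use that $q\colon\cA\to\cH$ is exact with kernel $\cP(1)$, and that objects of $\cP(1)$ have finite length in $\cA$.

Let $E_0\subset E_1\subset\cdots$ be subobjects of $E\in\cA$. Their images in $\cH$ stabilize. After discarding finitely many terms, we may assume $E_n/E_0\in\cP(1)$ for all $n$. These quotients all lie in the largest subobject of $E/E_0$ belonging to $\cP(1)$. That subobject has finite length, so the chain stabilizes.

For descending chains, take $X$ from Proposition~\ref{P:represent}. Since $q$ is t-exact, \eqref{E:length} shows that $\Hom(X,\cD^{\ge1})=0$, so $X\in\cD^{\le0}$. Put $P=H^0_{\cA}(X)$. Then $\Hom(P,E)=\Hom(X,E)$ for $E\in\cA$, and therefore
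\begin{equation}\label{E:P}
\dim\Hom(P,E)=\length q(E)\qquad\text{for all }E\in\cA.
\end{equation}

Let $E_0\supset E_1\supset\cdots$ be a descending chain in $\cA$. As before, we may assume that all $q(E_n)$ have the same length. By \eqref{E:P}, each inclusion $\Hom(P,E_n)\subset\Hom(P,E_0)$ is an equality. Thus the image $T$ of the evaluation map $\Hom(P,E_0)\otimes P\to E_0$ is contained in every $E_n$.

By construction, $\Hom(P,T)=\Hom(P,E_0)$. So $q(T)$ and $q(E_0)$ have the same length, which means that $E_0/T\in\cP(1)$. Hence $E_0/T$ has finite length, and the chain $E_n/T$ stabilizes.
\end{proof}

\begin{lem}\label{L:nonscalar}
If some simple object of $\cH$ has a non-scalar endomorphism $u$, then the phase $1$ carries a tower.
\end{lem}

\begin{proof}
The stable factors of an object of $\cN$ have integer phases, and lie in $\cN$. So Proposition~\ref{P:pencil} applies with $L=k$. After a shift, this gives \ref{T1}.

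For \ref{T2}, we first represent $u$ inside $\cA$. Write the simple object as $qF$ with $F\in\cA$. Dividing $F$ by its largest subobject in $\cP(1)$, we may assume $F\in\cP(0,1)$. Write $u=q(f)q(g)^{-1}$ with $f,g\colon F'\to F$. Then $H^i_{\cA}(F')\in\cP(1)$ for $i\ne0$, so we may replace $F'$ by $\tau_{\le0}F'$. Both maps now factor through $H^0_{\cA}(F')$, and further through its quotient by its largest subobject in $\cP(1)$. We may therefore assume $F'\in\cP(0,1)$. The kernel of $g$ lies in $\cP(1)$, so it vanishes. We regard $F'$ as a subobject of $F$ by means of $g$.

Let $\cS$ be the set of composition factors of $F/F'\in\cP(1)$. Define subobjects of $F$ by
\[
F_0=F,\qquad F_{n+1}=f^{-1}(F_n)\subset F'.
\]
The map $f$ embeds $F'/F_{n+1}$ in $F/F_n$. By induction, $F/F_n$ lies in $\cP(1)$, and all of its composition factors belong to $\cS$. Let $b_n\colon F_n\to F$ be the inclusion. Let $a_n\colon F_n\to F$ be the composite of the maps $F_{i+1}\to F_i$ induced by $f$. Then
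\[
u^n=q(a_n)q(b_n)^{-1},\qquad\Cone(b_n)=F/F_n.
\]

If \ref{T2} failed, the indecomposable objects of $\cP(1)$ would have length at most some $\ell$. Decomposing $F/F_n$ into indecomposable summands would give $F/F_n\in\langle\cS\rangle_\ell$ for all $n$. By Lemma~\ref{L:poles}, the powers of $u$ would span a finite-dimensional space. This is impossible, because $u$ is transcendental over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
Combine Lemmas~\ref{L:scalar} and~\ref{L:nonscalar}.
\end{proof}

\begin{thm}\label{T:accumulation}
Let $\sigma$ be a stability condition on $\cD$. Every rational phase which is an accumulation point of $\Phi(\sigma)$ carries a tower.
\end{thm}

\begin{proof}
Rotating $\sigma$ by the $\bC$-action, we may assume that the phase is $0$. Then $\Im Z(\Lambda)$ is discrete.

Suppose first that $\Phi(\sigma)$ accumulates at $0$ from above. If $\cA$ were algebraic, its finitely many simple objects would lie in $\cP[\epsilon,1]$ for some $\epsilon>0$. Then all of $\cA$ would lie in $\cP[\epsilon,1]$, contrary to our assumption. By Theorem~\ref{T:dichotomy}, the phase $1$ carries a tower, and hence so does the phase $0$.

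If $\Phi(\sigma)$ accumulates at $0$ from below, apply the same argument to $\cD^{\mathrm{op}}$. This category is regular and proper, and has a stability condition with central charge $\overline Z$ and slicing $\phi\mapsto\cP(-\phi)$.
\end{proof}

\section{Density of phases}\label{S:density}

We begin with obstructions to the existence of an algebraic heart.

\begin{prop}\label{P:noheart}
The category $\cD$ has no algebraic heart in each of the following cases:
\begin{enumerate}
\item $\K_0(\cD)$ is not free of finite rank;
\item $\cD$ is Calabi--Yau of positive dimension;
\item $\cD=\DCoh(X)$ for a complex projective manifold $X$ with $h^{p,q}(X)\ne0$ for some $p\ne q$;
\item $\cD=\DCoh(X)$ for a smooth projective variety $X$ with a non-trivial torsion line bundle.
\end{enumerate}
\end{prop}

\begin{proof}
The simple objects of an algebraic heart form a basis of $\K_0(\cD)$, which proves (1). Their endomorphism rings are finite-dimensional division algebras, and so equal $k$. Thus (2) follows from Corollary~\ref{C:CY} with $\cN=0$.

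For (3), recall that $\K_0(X)_{\bQ}\cong\CH^*(X)_{\bQ}$. By a theorem of Kimura \cite{Kim09}, if this space is finite-dimensional then the Chow motive of $X$ is a sum of Lefschetz motives. That forces $h^{p,q}(X)=0$ for $p\ne q$. Hence (1) applies.

For (4), let $L$ be such a line bundle, and put $x=[L]-1$. Then $x\ne0$, since $\det x=L$. The element $x$ is nilpotent, and $(1+x)^n=1$ for some $n>0$. These two facts imply that $x=0$ in $\K_0(X)_{\bQ}$. So $\K_0(X)$ has torsion, and (1) applies again.
\end{proof}

\begin{thm}\label{T:density}
Suppose that $\cD$ has no algebraic heart, and let $\sigma$ be a stability condition on $\cD$.
\begin{enumerate}
\item The set $\Phi(\sigma)$ is dense in $\bR$.
\item Every rational phase carries a tower.
\item If $\K_0(\cD)$ is uncountable, then every non-empty open interval contains the phase of uncountably many stable objects of a single class.
\end{enumerate}
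\end{thm}

\begin{proof}
Suppose that (1) fails. After a rotation, $\Phi(\sigma)$ is disjoint from $(-\epsilon,\epsilon)+\bZ$ for some $0<\epsilon<1/2$. Every non-zero $E\in\cA$ then satisfies
\[
\Im Z(E)\ge\sin(\pi\epsilon)\,m(E)\ge\sin(\pi\epsilon)\,m_0.
\]
So $\cA$ has finite length, and is algebraic by Lemma~\ref{L:finitesimples}. This is a contradiction. Part (2) follows from (1) and Theorem~\ref{T:accumulation}.

For (3), we may rotate $\sigma$ and shrink the interval, so that it is $J=(1-\epsilon,1+\epsilon)$ with $\epsilon<1/2$. Choose $\sigma'=(Z',\cP')$ near $\sigma$ such that $\Im Z'$ takes rational values and $\cP'(1)\subset\cP(J)$. Apply Lemmas~\ref{L:quotient} and~\ref{L:finitesimples} to $\sigma'$. By \eqref{E:K0}, the group $\K_0(\cD)$ is generated by the objects of $\cP'(1)$ together with finitely many further elements.

Each object of $\cP'(1)$ is an iterated extension of $\sigma$-stable objects with phases in $J$. Since $\K_0(\cD)$ is uncountable, there must be uncountably many such stable objects. As $\Lambda$ is countable, uncountably many of them have the same class. The class determines the phase within $J$.
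\end{proof}

\begin{cor}\label{C:forms}
Let $X$ be a complex projective manifold with $H^0(X,\Omega_X^p)\ne0$ for some $p>0$. Then all three conclusions of Theorem~\ref{T:density} hold for every stability condition on $\DCoh(X)$.
\end{cor}

\begin{proof}
It suffices to show that $\CH_0(X)_{\bQ}$ is uncountable, which is a standard consequence of the theorem of Mumford and Roitman; see \cite[Ch.~10]{Voi03}. Indeed, the points of $X$ with a given class in $\CH_0(X)_{\bQ}$ form a countable union of closed subvarieties. If there were only countably many classes, one of these subvarieties would be $X$. All points would then have the same class, and this forces $H^0(X,\Omega^p_X)=0$ for every $p>0$.
\end{proof}

\section{Infinite distance limits}\label{S:limits}

\subsection{Lattices of rank two}

Suppose that $\Lambda$ has rank two. When $Z\colon\Lambda_{\bR}\to\bC$ is an isomorphism, let $\operatorname{vol}(\sigma)$ be the covolume of the lattice $Z(\Lambda)$. We define the \emph{normalized mass}
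\[
\widehat m_\sigma(E)=m_\sigma(E)/\sqrt{\operatorname{vol}(\sigma)}.
\]
It depends only on the image of $\sigma$ in $\Stab(\cD)/\bC$, and corresponds to measuring masses in Planck units. We identify $\GL_2^+(\bR)^{\sim}/\bC$ with the hyperbolic plane $\bH$ of curvature $-1$.

\begin{thm}\label{T:ranktwo}
Suppose that $\Lambda$ has rank two and that $\cD$ has no algebraic heart. Let $\sigma\in\Stab(\cD)$, and let $\gamma\in\Lambda$ be primitive.
\begin{enumerate}
\item The map $Z\colon\Lambda_{\bR}\to\bC$ is an isomorphism. The component of $\Stab(\cD)$ containing $\sigma$ is a free $\GL_2^+(\bR)^{\sim}$-orbit, whose quotient by $\bC$ is $\bH$.
\item There is a phase carrying a tower, all of whose objects have classes in $\bZ_{>0}\gamma$.
\item Let $(\sigma_d)_{d\ge0}$ be the unit speed geodesic ray in $\bH$ from $\sigma$ to the cusp defined by $\gamma$. The objects $E$ in \textup{(2)} remain stable, respectively semistable, along the ray, and
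\[
\widehat m_{\sigma_d}(E)=e^{-d/2}\,\widehat m_\sigma(E).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{T:density}(1), the image of $Z$ is not contained in a real line. So $Z$ is an isomorphism, and the $\GL_2^+(\bR)^{\sim}$-orbit of $\sigma$ is open. This holds for every $\sigma$, so the orbits are the connected components. An element fixing $\sigma$ fixes $Z$, and therefore acts as an even shift. Since $\cD\ne0$, that shift is trivial. This proves (1).

Rotate $\sigma$ so that $Z(\gamma)\in\bR_{>0}$. Then $\Im Z$ factors through $\Lambda/\bZ\gamma\cong\bZ$, so the phase $0$ is rational. It carries a tower by Theorem~\ref{T:density}(2). Non-zero objects of $\cP(0)$ have classes in $\bZ_{>0}\gamma$, which proves (2).

The ray in (3) is represented by the stability conditions in the orbit of $\sigma$ with central charges
\[
Z_d=e^{-d/2}\,\Re Z+\ii\,e^{d/2}\,\Im Z.
\]
These have the same covolume as $\sigma$, and the same stable and semistable objects. For $E\in\cP(0)$ we have $Z_d(E)=e^{-d/2}Z(E)$.
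\end{proof}

\begin{ex}
Let $Y$ be a smooth complex cubic hypersurface of odd dimension $n\ge3$, and write
\[
\DCoh(Y)=\langle\Ku(Y),\cO_Y,\dots,\cO_Y(n-2)\rangle.
\]
The numerical Grothendieck group of $Y$ has rank $n+1$, so that of $\Ku(Y)$ has rank two. Since $H^n(Y,\bQ)\neq0$, the proof of Proposition~\ref{P:noheart}(3) shows that $\K_0(Y)=\K_0(\Ku(Y))\oplus\bZ^{n-1}$ has infinite rank. Thus $\Ku(Y)$ has no algebraic heart. By Theorem~\ref{T:ranktwo}, for any numerical stability condition on $\Ku(Y)$, every non-zero numerical class has a positive multiple represented by uncountably many stable objects. For $n=3$, compare \cite{LLPZ}.
\end{ex}

\subsection{Lattices of higher rank}

Let $(\sigma_t)_{t\ge0}$ be a path in $\Stab(\cD)$, with mass functions $m_t$. An object $E$ is \emph{massless} if $m_t(E)\to0$. By \eqref{E:triangle} and the additivity of mass on direct sums, the massless objects form a thick subcategory $\cN$. When only the real part of the central charge varies, the tower can be chosen independently of $t$.

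\begin{cor}\label{C:constantheart}
Suppose that $\cD$ has no algebraic heart. Let $(\sigma_t)$ be a path such that $\Im Z_t$ is non-zero and independent of $t$, and such that $Z_t$ converges to a homomorphism $Z_\infty$ with cyclic image. Then $\cP_t(1)$ is independent of $t$ and consists of massless objects, and the phase $1$ carries a tower.
\end{cor}

\begin{proof}
Put $B=\Im Z_t$. Along a path with constant imaginary part, the heart $\cP_t(0,1]$ is constant \cite[Lem.~4.1]{RV26}. So is $\cP_t(1)$, which is the subcategory of the heart on which $B$ vanishes.

Write $Z_\infty(\Lambda)=\bZ z$. Then $\Im z\ne0$, so $B(\Lambda)$ is discrete and $\ker B=\ker Z_\infty$. For $E\in\cP_t(1)$, it follows that $m_t(E)=\lvert Z_t(E)\rvert\to0$. The tower is given by Theorem~\ref{T:density}(2).
\end{proof}

For Calabi--Yau categories, the heart may be allowed to vary.

\begin{thm}\label{T:degeneration}
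Let $k=\bC$, let $\cD$ be Calabi--Yau of positive dimension, and let $(\sigma_t)_{t\ge0}$ be a path with massless subcategory $\cN$. Suppose that:
\begin{enumerate}
\item $\cD/\cN$ has a non-zero heart of finite length; and
\item there is a $c>0$ such that $m_t(E)\ge c$ for every $t$ and every $\sigma_t$-stable $E\notin\cN$.
\end{enumerate}
Then for each $\epsilon>0$ and all $t\gg0$, the category $\cN$ contains uncountably many $\sigma_t$-stable objects with the same class and phase, and with mass less than $\epsilon$.
\end{thm}

\begin{proof}
We may assume $\epsilon\le c$. By (1) and Corollary~\ref{C:CY}, there is a pencil $Q_\lambda\in\cN$ as in \eqref{E:pencil}. For each $\lambda\in\bC$, choose an integer $t_\lambda$ such that $m_t(Q_\lambda)<\epsilon$ for all $t\ge t_\lambda$. There is an uncountable set $L\subset\bC$ on which $t_\lambda$ takes a constant value $t_*$.

Let $t\ge t_*$ and $\lambda\in L$. Every $\sigma_t$-stable factor of $Q_\lambda$ has mass less than $\epsilon$, and so lies in $\cN$ by (2). Now apply Proposition~\ref{P:pencil} to $\sigma_t$ and $L$.
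\end{proof}

\begin{rem}\label{R:scope}
The subcategory $\cN$ depends on the scale chosen for $Z_t$, and condition (2) fixes this scale to be that of the heaviest objects. Thus Theorem~\ref{T:degeneration} produces objects that are light relative to the heaviest ones. In higher rank there may be several intermediate mass scales, and we do not show that the objects produced are light in Planck units. Condition (1) is also a restriction: the theorem says nothing about a limit whose quotient category has no heart of finite length. For these reasons, the existence of the towers predicted in \cite{OV07,GPV18} remains open for general degenerations of higher rank.
\end{rem}

\end{document}
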